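\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmarginratio=1:1,hscale=0.75]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Continuum limit of step flow in 2+1 dimensions]{The continuum limit of
step flow with nonlocal elastic effects in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the nonlocal 4th order equation
\[
h_t=F+\dv\big(M(\nabla h)\nabla\mu\big),\qquad
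\mu=-\dv\Big(\beta\frac{\nabla h}{|\nabla h|}+3g|\nabla h|\nabla h\Big)
-4\pi\gamma(-\Delta)^{1/2}h,
\]
from the Burton--Cabrera--Frank motion of curved atomic steps. Here $M$ is the
mobility tensor of Margetis and Kohn. The step model includes line tension,
elastic interactions between all pairs of steps, deposition, and asymmetric
attachment kinetics. As long as $h$ is smooth and has no facets, we prove that the
stepped surface converges to it at the rate $\e|\ln\e|$ in the step height $\e$,
and at the optimal rate $\e$ when there is no misfit. The estimate holds for
classical step flows during their lifespan, and on the whole time interval for
varifold solutions that we construct by vanishing viscosity. The proof rests on a
convex extension of the dipole energy from stepped surfaces to smooth ones.
\end{abstract}

\maketitle

\section{Introduction}

A vicinal crystal surface consists of flat terraces separated by steps of atomic
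height, and its growth is described on two levels. The Burton--Cabrera--Frank (BCF)
theory \cite{BCF} follows each step as a free boundary in a diffusion problem.
Continuum models replace the steps by a height function that solves a 4th order
equation. A basic problem is to prove that the second description is the limit of
the first.

For straight steps with the elastic interactions of Tersoff et al.\ \cite{TPZL},
Xiang \cite{X} formally derived an equation whose normalized form is
\begin{equation}\label{xiang}
h_t=-\big[2\pi\Lambda h+(h_x^{-1}+3h_x)h_{xx}\big]_{xx},\qquad
\Lambda:=(-\Delta)^{1/2}.
\end{equation}
Weak solutions were constructed in \cite{DFL,FLL}. Gao, Liu and Lu \cite{GLL} proved
that a step system converges at first order to smooth monotone solutions of
\eqref{xiang}. Gao, Lu and Wang \cite{GLW} then showed that strict monotonicity
persists, in order to extend this limit to large times. The steps in \cite{GLL} are
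straight, their motion is diffusion limited and without deposition, and their
chemical potential is modified by an additional repulsion. For attachment limited
kinetics, the limit of self-similar step trains was studied in \cite{AKW}.

Real steps are curved, and strain makes them meander as well as bunch \cite{HM}.
Continuum models in 2+1 dimensions were obtained by formal asymptotics in
\cite{EY,MK,XX}. Margetis and Kohn \cite{MK} found that the mobility becomes a
tensor, and Xu and Xiang \cite{XX} identified the misfit energy. The resulting
equations were analyzed in \cite{Xu,FLX}, but their rigorous derivation was left
open in \cite{GLL}, and we know of no convergence theorem for curved steps. The step
system is now a free boundary problem without a comparison principle. Its interfaces
grow in number, approach each other, and interact through singular forces. In this
paper we prove such a convergence theorem.

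\medskip

We first describe the steps. Let $\T:=\R^2/\Z^2$ and $\e=1/N$ with $N\ge2$. A height
function $h$ on $\R^2$ is one for which $\tilde h:=h-x_1$ is periodic, and
$\Lambda h$ means $\Lambda\tilde h$. Let $\cD$ be the set of $C^1$ diffeomorphisms
$X$ of $\R^2$ with $X-\mathrm{id}$ periodic. A \emph{step train} is a height function
\[
H=H_*\circ X^{-1},\qquad H_*(y):=\e\lfloor y_1/\e\rfloor,\qquad X\in\cD .
\]
Its steps $\Gamma_k:=X(\{y_1=k\e\})$ need not be graphs. They project to $N$ closed
curves in $\T$, whose union we call $\Gamma$. Let $\nu$ be the uphill normal and let
$m$ be $\e$ times arclength on $\Gamma$, so that $DH=\nu m$. Superscripts $\pm$ denote
traces from the upper and the lower terrace. For a vector field $Z$ we write
$Z_\pm:=Z^\pm\cdot\nu$.

Fix $\alpha,\beta>0$ and $\gamma\ge0$, and write $\delta_zf(x):=f(x+z)-f(x)$. The
energy is
\begin{gather}
E_\e(H):=\beta\int_\T|DH|+\int_{\R^2}K_\e(z)\int_\T
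\big[G_\e(\delta_zH)-G_\e(z_1)\big]\dd x\dd z,\label{energy}\\
K_\e(z):=\frac{\alpha\e}{|z|^5}-\frac{\gamma}{|z|^3},\qquad
G_\e(s):=\e\sum_{k\ge1}\big[|s|-k\e\big]_+ .\notag
\end{gather}
Since $G_\e(k\e)=\e^2\binom{|k|}{2}$, the function $G_\e(\delta_zH)$ counts the pairs
of steps that separate $x$ from $x+z$. Integrating by parts twice, one recognizes
\eqref{energy} as the renormalized form, per period, of
\[
\beta\e\sum_k|\Gamma_k|+\e^2\sum_{k\ne l}\int_{\Gamma_k}\int_{\Gamma_l}
\Big(\frac{\alpha\e}{9|x-x'|^3}-\frac{\gamma}{|x-x'|}\Big)\nu(x)\cdot\nu(x')\dd s\dd s'.
\]
The three terms are the line energy, the isotropic dipole repulsion, and the monopole
attraction caused by misfit. The self-energy of a step is represented by its line
tension.

Let $E_\e'(H)\zeta$ be the rate of change of $E_\e$ when the steps move with velocity
$\zeta$. For smooth steps, the chemical potential $\mu_\Gamma$ is defined by
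$E'_\e(H)\zeta=-\int_\Gamma\mu_\Gamma\,\zeta\cdot\nu\dd m$. The quasistatic BCF system
for the adatom density $c$, the flux $j$ and the normal velocity $V_\nu$ is
\begin{equation}\label{bcf}
\begin{aligned}
&j=-\nabla c,\qquad \dv j=F&&\text{on the terraces},\\
&c^\pm-\mu_\Gamma=\mp\e r_\pm j_\pm,\qquad \e V_\nu=j_+-j_-&&\text{on }\Gamma .
\end{aligned}
\end{equation}
Here the constant $F\ge0$ is the deposition rate and $r_\pm\ge0$ are the attachment
resistances. We set $q:=r_++r_-$. The case $q=0$ is diffusion limited, and
$r_+\ne r_-$ is an Ehrlich--Schwoebel barrier. For straight steps $\{x_1=x_k\}$ and
$q=0$, \eqref{bcf} is the unmodified model of \cite{TPZL}:
\begin{equation}\label{ode}
\begin{gathered}
\e\dot x_k=-F\,\frac{x_{k+1}-x_{k-1}}2-\frac{\mu_{k+1}-\mu_k}{x_{k+1}-x_k}
+\frac{\mu_k-\mu_{k-1}}{x_k-x_{k-1}},\\
\mu_k=\mathrm{p.v.}\sum_{l\ne k}
\Big(\frac{4\gamma\e}{x_l-x_k}-\frac{8\alpha\e^2}{9(x_l-x_k)^3}\Big).
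\end{gathered}
\end{equation}

We will use a variational form of \eqref{bcf}. Put
\[
Q(Z,Z'):=\int_\T Z\cdot Z'\dd x+\sum_\pm r_\pm\int_\Gamma Z_\pm Z'_\pm\dd m .
\]
A pair of periodic vector fields $(\zeta,Z)$ is \emph{admissible} for $H$ if
$\zeta\in W^{3,2}(\T)$, $\dv Z=\zeta\cdot DH$ and $Q(Z,Z)<\infty$. Multiplying
$j=-\nabla c$ by such a $Z$ and integrating by parts on each terrace gives
$Q(j,Z)=\int_\Gamma\mu_\Gamma\,\zeta\cdot\nu\dd m$. Hence every smooth solution of
\eqref{bcf} satisfies the next definition with $\tau=0$, where $u$ is any smooth
extension of $V_\nu\nu$.

\begin{defn}\label{defflow}
A step flow with viscosity $\tau\ge0$ is a family $H(t)=H_*\circ X_t^{-1}$, with
$X_t\in\cD$ and $\partial_tX_t=u\circ X_t$, together with a flux $j$, such that
$\dv j=F+u\cdot DH$ and
\begin{equation}\label{weak}
Q(j,Z)+\tau(u,\zeta)_{W^{3,2}}+E_\e'(H)\zeta=0
\qquad\text{for all admissible }(\zeta,Z).
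\end{equation}
We require $u$ to be continuous in time in $W^{3,2}$, and $j$ and $r_\pm j_\pm$,
pulled back by $X_t$, to be continuous in time in $L^2$.
\end{defn}

In particular $\partial_tH+\dv j=F$. The viscosity is a device for continuing the flow
when a step would otherwise become singular. The limit equation is
\begin{equation}\label{pde}
\begin{gathered}
h_t+\dv J=F,\qquad J=-M(\nabla h)\nabla\mu,\qquad
M(\nabla h):=\big(I+q|\nabla h|\,n\otimes n\big)^{-1},\\
\mu=-\dv\big(\beta n+3g|\nabla h|\nabla h\big)-4\pi\gamma\Lambda h,\qquad
n:=\frac{\nabla h}{|\nabla h|},\qquad g:=\frac{2\pi^2\alpha}{27}.
\end{gathered}
\end{equation}

To compare $H$ with $h$, let $G_\e'(s):=\e\sgn(s)\lfloor|s|/\e\rfloor$ and
\[
B_\e(a,s):=G_\e(a)-G_\e(s)-G_\e'(s)(a-s).
\]
Since $G_\e$ is convex, $B_\e\ge0$. For $p=3,5$ we define
\[
\cT:=\int_\Gamma(1-\nu\cdot n)\dd m=\frac12\int_\Gamma|\nu-n|^2\dd m,\qquad
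\cB_p:=\int_{\R^2}\int_\T\frac{B_\e(\delta_zH,\delta_zh)}{|z|^p}\dd x\dd z,
\]
and we call $\cR=\cR(H|h):=\cT+\e\cB_5$ the \emph{excess}. We write $\|\cdot\|$ for the
norm of $L^2(\T)$, and set $\e_*:=\e(1+\gamma|\ln\e|)$. Our main results are the
following.

\begin{thm}\label{main1}
Let $h$ be a smooth solution of \eqref{pde} on $[0,T]$ with $\nabla h\ne0$ everywhere.
There are $c_0,C>0$, depending only on $h$, $T$ and the coefficients
$\alpha,\beta,\gamma,r_\pm,F$, with the following property. Let $H_0$ be a step train
and $\tau\ge0$, with
\begin{equation}\label{data}
\int_\T(H_0-h(0))\dd x=0,\qquad \cR_0:=\cR(H_0|h(0)),\qquad \cR_0+\e+\tau<c_0 .
\end{equation}
Then every step flow with viscosity $\tau$ that starts from $H_0$ and is defined on
$[0,T']\subseteq[0,T]$ satisfies
\begin{multline}\label{estimate}
\sup_{[0,T']}\big(\|H-h\|^2+\cR\big)+\int_0^{T'}\Big(\|j-J\|^2
+\sum_\pm r_\pm\int_\Gamma|j_\pm-J\cdot n|^2\dd m+\tau\|u\|_{W^{3,2}}^2\Big)\dd t\\
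\le C\big(\cR_0+\e_*^2+\tau\big).
\end{multline}
Moreover, there is $\theta\in[0,1]$ such that the train of level curves
$H_0=\e\lfloor h(0)/\e+\theta\rfloor$ has $\int_\T(H_0-h(0))\dd x=0$ and $\cR_0=0$.
\end{thm}

\begin{thm}\label{main2}
Let $h$ be as in Theorem \ref{main1}, and assume \eqref{data}.
\begin{enumerate}[(i)]
\item If $\tau>0$, a step flow starting from $H_0$ exists on all of $[0,T]$.
\item For fixed $\e$ and along a sequence $\tau\to0$, these flows converge in
$C([0,T];L^2)$ to an $\e\Z$-valued $BV$ function $H$, and their fluxes converge weakly
to some $j$. The limit solves \eqref{bcf} in the varifold sense
\eqref{var1}--\eqref{var2}, and
\[
\sup_{[0,T]}\|H-h\|^2+\int_0^T\|j-J\|^2\dd t\le C(\cR_0+\e_*^2).
\]
\item If $h$ and $H_0$ do not depend on $x_2$, then \eqref{bcf} has a classical
solution on all of $[0,T]$, and it satisfies \eqref{estimate} with $\tau=0$.
\end{enumerate}
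\end{thm}

Thus, for steps that start on level curves, the heights, the normals and the fluxes
all converge at the rate $\e_*$. Every step train has
$\|H-h\|\ge\|\mathrm{dist}(h,\e\Z)\|\ge\e/C$, so the rate for the height is optimal
when $\gamma=0$, and optimal up to the logarithm otherwise. Statement (iii) gives the
continuum limit of \eqref{ode} with no modification of the step potential.

Where $\nabla h\ne0$, equation \eqref{pde} is parabolic and $\Lambda$ contributes only
a third order term. Standard theory \cite[Chapters~8--9]{Lun} therefore provides the
solution $h$ for a positive time from any smooth surface without critical points, and
for all times near a linearly stable plane. We assume neither smallness nor stability
of $h$, so the theorems cover the onset of bunching and meandering.

There are three limitations. First, we do not prove that curved steps with $\tau=0$
remain classical up to time $T$. For them, the unconditional statement is Theorem
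\ref{main2}(ii). Second, we exclude facets. Asymptotic and numerical studies indicate
that a facet requires boundary conditions that depend on individual steps
\cite{IK,MFAS}. Third, \eqref{pde} lacks the term $h_{xx}/h_x$ of \eqref{xiang}. In
\cite{X,XX} that term carries a factor of the step height, so it vanishes in our
scaling, in which the line, dipole and misfit energies are all of order one.

\medskip

The proof uses a modulated energy, in the spirit of Serfaty's work on mean field limits
\cite{Ser}. The term $\cT$ is the tilt excess familiar from weak--strong uniqueness for
interfaces \cite{FHLS}. Formula \eqref{energy} also makes sense for smooth functions,
and its dipole part is then convex. This is an extension of Lov\'asz type \cite{Lov};
related nonlocal functionals were studied through staircase functions in \cite{AGMP}.
We use it to expand the discrete energy exactly around $h$, with a remainder that is
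the integral of $B_\e\ge0$ against $K_\e$. The singular forces are then controlled by
the excess, with no information on the curvature or the spacing of individual steps.
Two further ingredients are the convolution identity \eqref{key}, which gives
coercivity, and a quadratic correction of the modulated energy, which accounts for the
tensor mobility.

Section \ref{sec2} contains the static estimates for the energy. In Section \ref{sec3}
we prove the a priori estimate and Theorem \ref{main1}. In Section \ref{sec4} we
construct step flows and prove Theorem \ref{main2}.

\section{A modulated energy approach for step trains}\label{sec2}

From now on $h$ is as in Theorem \ref{main1}, $v:=H-h$, and $C$ denotes constants with
the dependence stated there. For $v$ of mean zero, let
$\|v\|_{-1}:=\|\nabla\Delta^{-1}v\|$. The field $\xi:=-h_t\nabla h/|\nabla h|^2$ is
smooth and satisfies $h_t+\xi\cdot\nabla h=0$.

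There is a smooth family $\Psi=\Psi_t\in\cD$ such that
\begin{equation}\label{straight}
h(t,\Psi_t(y))=y_1,\qquad \partial_t\Psi_t=\xi\circ\Psi_t .
\end{equation}
Indeed, $h(0)$ induces a submersion $\T\to\R/\Z$ homotopic to $x_1$. By Ehresmann's
theorem this is a fibre bundle. The fibre is a single circle because the map is onto on
fundamental groups, and the bundle is trivial because $\T$ is orientable. So
$(h(0),h_2)$ is a diffeomorphism of $\T$ for some second component $h_2$. After replacing
$h_2$ by $\pm h_2+l\,h(0)$ with a suitable $l\in\Z$, its lift belongs to $\cD$. We let
$\Psi_0$ be the inverse of this lift and transport it by $\xi$.

The function $G_\e'$ is odd, and
\begin{equation}\label{saw}
G_\e'(s)=s-S_\e(s),\qquad |S_\e(s)|\le\min\{|s|,\e\},\qquad |G'_\e(s)|\le|s| .
\end{equation}
Hence $B_\e(a,s)\le\frac12(|a-s|+\e)^2$. The inner integral in \eqref{energy} equals
$\int_\T B_\e(\delta_zH,z_1)\dd x$, so it is bounded in $z$. It vanishes for small $z$
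because distinct steps are disjoint. Therefore $E_\e(H)$ is finite, and so are $E_\e(h)$
and $\cB_p$ for the same reasons.

\begin{lem}\label{variation}
Near $\Gamma_k$, let $H^\circ:=(k-\frac12)\e$ and
\[
f(x):=-\int_{\R^2}\big[G_\e'(H(x+z)-H^\circ)+G_\e'(H(x-z)-H^\circ)\big]K_\e(z)\dd z .
\]
If the steps move with a velocity $\zeta\in C^1$, the energy changes at the rate
\[
E_\e'(H)\zeta=\beta\int_\Gamma(\dv\zeta-\nu\cdot D\zeta\,\nu)\dd m
-\int_\Gamma f\,\zeta\cdot\nu\dd m .
\]
Moreover, $f$ depends continuously on $x$ and on $X\in\cD$.
\end{lem}

\begin{proof}
The bracket is bounded by \eqref{saw} and vanishes for small $z$, locally uniformly in
$X$. Continuity follows by dominated convergence. The first term of $E_\e'$ is the first
variation of length.

Let $H+e$ be the train after a short time $s$. Then $\int_\T|e|\dd x=O(s)$, and on the
support of $e$ both trains take the values $H^\circ\pm\e/2$. Since $G_\e$ is even and
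affine between consecutive points of $\e\Z$, the change of $G_\e(H(x')-H(x))$ is
\[
-G_\e'(H(x')-H^\circ(x))\,e(x)-G_\e'(H(x)-H^\circ(x'))\,e(x')+O(|e(x)||e(x')|).
\]
All three terms vanish when $|x-x'|$ is small. So the interaction energy changes by
$\int_\T fe\dd x+O(s^2)$, and $e/s\to-\zeta\cdot DH$ as measures.
\end{proof}

\begin{lem}\label{expansion}
There is a function $\mu_\e$, continuous in $(t,x)$ and satisfying
$\|\mu_\e-\mu\|_{C^1(\T)}\le C\e_*$, such that for every step train
\begin{equation}\label{modulated}
\mathcal H(H|h):=E_\e(H)-E_\e(h)-\int_\T\mu_\e v\dd x
=\beta\cT+\alpha\e\cB_5-\gamma\cB_3 .
\end{equation}
\end{lem}

\begin{proof}
\emph{(1) The identity.} We have
$\int|DH|-\int|\nabla h|+\int v\dv n=\int|DH|-\int n\cdot DH=\cT$. For each $z$, the
definition of $B_\e$ and a shift of variables give
\[
\int_\T\big[G_\e(\delta_zH)-G_\e(\delta_zh)\big]\dd x
=\int_\T B_\e(\delta_zH,\delta_zh)\dd x
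-\int_\T\big[G_\e'(\delta_zh)+G_\e'(\delta_{-z}h)\big]v\dd x .
\]
So \eqref{modulated} holds with $\mu_\e:=-\beta\dv n-\alpha\e f_5+\gamma f_3$, where
\[
f_p:=\int_{\R^2}\big[G_\e'(\delta_zh)+G_\e'(\delta_{-z}h)\big]|z|^{-p}\dd z .
\]
The last bracket is bounded and vanishes for $|z|\le\e/C$. Since $\nabla h\ne0$, we have
$\delta_{\pm z}h\notin\e\Z$ for a.e.\ $z$, so $f_p$ is continuous in $(t,x)$.

\medskip
\emph{(2) The kernels in straightened coordinates.} Substitute $x=\Psi(y)$ and
$x+z=\Psi(y+w)$. Then $\delta_zh=w_1$, and $|z|^{-p}\dd z=k_p(y,w)\dd w$ with
\[
k_p(y,w):=|\delta_w\Psi(y)|^{-p}\det D\Psi(y+w).
\]
For a unit vector $\theta$, the function
\[
|r|^pk_p(y,r\theta)=\Big|\int_0^1D\Psi(y+sr\theta)\theta\dd s\Big|^{-p}
\det D\Psi(y+r\theta)
\]
is smooth in all variables, also across $r=0$. Let $k_p^o$ be the part of $k_p$ that is
odd in $w$. Taylor's formula in $r$ gives a smooth $a_p$ such that
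\begin{equation}\label{odd}
k_p^o=|w|^{1-p}a_p\Big(y,\frac w{|w|}\Big)+O(|w|^{3-p})\quad(|w|\le1),\qquad
k_p^o=O(|w|^{-p})\quad(|w|\ge1).
\end{equation}
Both bounds remain true after differentiation in $y$.

\medskip
\emph{(3) The dipole term.} By \eqref{odd},
$k_5^o-|w|^{-4}a_5=O(\min\{|w|^{-2},|w|^{-4}\})$, which is integrable against $|w|$.
Using \eqref{saw} and $G_\e'(s)=\e G_1'(s/\e)$, we get
\[
\e f_5\circ\Psi=2\e\int G_\e'(w_1)k_5^o\dd w
=2\int G_1'(w_1)|w|^{-4}a_5\dd w+O(\e)\qquad\text{in }C^1(\T).
\]
The first term on the right does not depend on $\e$. To identify it, take
$\phi\in C^\infty(\T)$ and rescale $z$. By dominated convergence,
\[
-\e\int_\T f_5\phi\dd x
=\iint G_1'\Big(\frac{\delta_{\e z}h}\e\Big)\frac{\delta_{\e z}\phi}\e\frac{\dd z\dd x}{|z|^5}
\longrightarrow\iint G_1'(\nabla h\cdot z)\,\nabla\phi\cdot z\,\frac{\dd z\dd x}{|z|^5}.
\]
The limit is the derivative in the direction $\phi$ of
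$\iint G_1(\nabla h\cdot z)|z|^{-5}\dd z\dd x$. For $b\in\R^2$,
\[
\int_{\R^2}\frac{G_1(b\cdot z)}{|z|^5}\dd z
=|b|^3\int_0^{2\pi}|\cos\varphi|^3\dd\varphi\,\sum_{k\ge1}\int_k^\infty\frac{s-k}{s^4}\dd s
=|b|^3\cdot\frac83\cdot\frac{\pi^2}{36}=\frac{2\pi^2}{27}|b|^3 .
\]
Hence $-\alpha\e f_5=-\dv(3g|\nabla h|\nabla h)+O(\e)$ in $C^1$.

\medskip
\emph{(4) The monopole term.} We have
$\int(\delta_zh+\delta_{-z}h)|z|^{-3}\dd z=-4\pi\Lambda h$. So by \eqref{saw},
\[
f_3+4\pi\Lambda h=-2\lim_{\rho\to0}\int_{|z|>\rho}S_\e(\delta_zh)|z|^{-3}\dd z
=-2\int S_\e(w_1)k_3^o\dd w .
\]
For the last equality, note that $\{|\delta_w\Psi|>\rho\}$ differs from the symmetric set
$\{|D\Psi(y)w|>\rho\}$ by a set of area $O(\rho^3)$, on which the integrand is
$O(\rho^{-2})$. By \eqref{odd}, the last integral and its $y$-derivative are bounded by
\[
C\int\min\{|w|,\e\}\min\{|w|^{-2},|w|^{-3}\}\dd w\le C\e|\ln\e| .\qedhere
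\]
\end{proof}

The excess vanishes on trains of level curves, although for them $v$ is a sawtooth with
slope of order one. The next lemma shows that the excess controls everything except
this sawtooth.

\begin{lem}\label{coercive}
If $\int_\T v\dd x=0$, then
\begin{equation}\label{coer}
\|v\|^2\le C\|v\|_{-1}\cR^{1/2}+C\e^2(1+\cR),\qquad
\cB_3\le C\e\cR+C\|v\|\cR^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{coer2}
\|v\|^2+\cB_3\le C(\cR+\e^2).
\end{equation}
\end{lem}

\begin{proof}
\emph{(1) Change of variables.} Let $U:=H\circ\Psi$ and $V:=v\circ\Psi=U-y_1$. Write
$DU=\nu'm'$ with $|\nu'|=1$, and $A:=\det D\Psi\,(D\Psi)^{-T}$. Then
\begin{equation}\label{lagr}
\begin{aligned}
\cT&=\frac12\int|A\nu'|\,\Big|\frac{A\nu'}{|A\nu'|}-\frac{Ae_1}{|Ae_1|}\Big|^2\dd m',\\
\cB_p&=\iint B_\e(\delta_wU,w_1)\,k_p(y,w)\det D\Psi(y)\dd y\dd w .
\end{aligned}
\end{equation}
The first integrand is comparable to $|\nu'-e_1|^2$, and the weight $k_p\det D\Psi$ is
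comparable to $|w|^{-p}$.

\medskip
\emph{(2) A nonnegative structure function.} For $s\in\R$ let
$\underline s:=\e\lfloor s/\e\rfloor$ and $\overline s:=\underline s+\e$. The function
$G_\e(s)+\frac\e2|s|$ is the piecewise affine interpolant of $s^2/2$ with nodes $\e\Z$.
Therefore, for $a\in\e\Z$ and $s\notin\e\Z$,
\begin{equation}\label{quad}
\tfrac12(a-\underline s)(a-\overline s)=B_\e(a,s)+\e\,[a\sgn s]_- ,
\end{equation}
where $[\,\cdot\,]_-\ge0$ is the negative part. Let $b(w)\ge0$ be the integral over $\T$
of the left side with $a=\delta_wU$ and $s=w_1$. Since $\delta_wU=w_1+\delta_wV$ and
$\delta_wV$ has mean zero,
\begin{equation}\label{structure}
b(w)=\tfrac12\|\delta_wV\|^2-P(w_1),\qquad
P(s):=\tfrac12(s-\underline s)(\overline s-s)\in[0,\e^2/8].
\end{equation}
By convexity,
$\int_\T[\delta_wU\sgn w_1]_-\dd y\le\int[w\cdot\nu'\sgn w_1]_-\dd m'$. As a function of
$w$, the last integrand is supported in a double sector of opening at most $C|\nu'-e_1|$,
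where it is at most $C|w||\nu'-e_1|$. Integrating \eqref{quad} and using \eqref{lagr}, we
obtain
\begin{equation}\label{local}
\int_{|w|\le2\e}b(w)\dd w\le C\e^5\cB_5+C\e^4\cT\le C\e^4\cR .
\end{equation}

\medskip
\emph{(3) Removal of the sawtooth.} Let $\eta$ be the convolution of
$\e^{-2}\mathbf 1_{[-\e/2,\e/2]^2}$ with an even standard mollifier of radius $\e/4$. Put
$\omega:=\eta*\eta$ and $\bar V:=\eta*V$. Then $\omega$ is supported in $\{|w|\le2\e\}$,
and $P*\omega$ is constant because $P$ has period $\e$. Convolving the autocorrelation of
$V$ with $\omega$ gives the autocorrelation of $\bar V$. So \eqref{structure} yields
\begin{equation}\label{key}
(b*\omega)(w)=(b*\omega)(0)+\tfrac12\|\delta_w\bar V\|^2 .
\end{equation}
Taking the Laplacian at $w=0$ and using \eqref{local}, we find
\begin{equation}\label{grad}
\|\nabla\bar V\|^2=\int b\,\Delta\omega\dd w\le C\cR,\qquad (b*\omega)(0)\le C\e^2\cR .
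\end{equation}
By Jensen's inequality, \eqref{structure} and \eqref{local}, we also have
\[
\|V-\bar V\|^2\le2\int\eta\,(b+P)\dd w\le C\e^2(1+\cR).
\]
With $\bar v:=\bar V\circ\Psi^{-1}$, the first inequality of \eqref{coer} now follows from
$\|v\|^2\le\|v\|_{-1}\|\nabla\bar v\|+\|v\|\|v-\bar v\|$.

\medskip
\emph{(4) The monopole remainder.} In \eqref{lagr}, the region $|w|\le4\e$ contributes at
most $C\e^2\cB_5\le C\e\cR$ to $\cB_3$. Let $\kappa(w):=|w|^{-3}\mathbf 1_{\{|w|>2\e\}}$.
For $|w|>4\e$ we have $|w|^{-3}\le C(\kappa*\omega)(w)$. By \eqref{quad}, \eqref{key} and
\eqref{grad}, this region contributes at most
\[
C\int\kappa\,(b*\omega)\dd w\le C\e\cR
+C\int\frac{\min\{\|\bar V\|^2,|w|^2\|\nabla\bar V\|^2\}}{|w|^3}\dd w
\le C\e\cR+C\|v\|\cR^{1/2}.
\]
Finally, \eqref{coer2} follows from \eqref{coer} and $\|v\|_{-1}\le\|v\|$.
\end{proof}

\begin{lem}\label{traces}
If $\int_\T v\dd x=0$ and $\cR\le1$, then $m(\Gamma)+\|v\|_{L^\infty}\le C$. Moreover,
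for every continuous $Y\in W^{1,2}(\T)$,
\[
\int_\Gamma\big(|v^+|^2+|v^-|^2\big)\dd m\le C(\cR+\e^2),\qquad
\int_\Gamma|Y|^2\dd m\le\|Y\|_{L^\infty}^2\cR+C\|Y\|_{W^{1,2}}^2 .
\]
\end{lem}

\begin{proof}
We use repeatedly that $m=(1-\nu\cdot n)m+n\cdot DH$. First,
$m(\Gamma)=\cT+\int|\nabla h|-\int v\dv n\le C$ by \eqref{coer2}. Since $N\e=1$, some step
has length at most $m(\Gamma)$ per period, so it lies in a vertical strip of that width.
Its translates by $\Z e_1$ are also steps, and they confine all the others. Hence the
oscillation of $\tilde H$ is at most $2m(\Gamma)+2$, and $\|v\|_{L^\infty}\le C$.

Next, $D(v^3/3)=\psi\,DH-v^2\nabla h\dd x$, where
\[
\psi:=\tfrac13\big(|v^+|^2+v^+v^-+|v^-|^2\big)\ge\tfrac16\big(|v^+|^2+|v^-|^2\big).
\]
Therefore
\[
\int_\Gamma\psi\dd m\le C\cT+\int_\T\Big(v^2|\nabla h|-\frac{v^3}3\dv n\Big)\dd x
\le C(\cR+\e^2).
\]
The last inequality of the lemma follows in the same way from
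$\int|Y|^2n\cdot DH=\int|Y|^2|\nabla h|-\int v\dv(|Y|^2n)$.
\end{proof}

\section{Stability and convergence}\label{sec3}

In this section we consider a step flow that satisfies \eqref{data}. The averages of
$\tilde H$ and $\tilde h$ both grow at the rate $F$, so $v$ has mean zero at all times.
In Sections \ref{secflux} and \ref{secapriori} we fix a time $t_0$ at which $\cR\le1$.

\subsection{A comparison flux}\label{secflux}
We want to test \eqref{weak} with the difference between the discrete and the continuum
motion. For this, $J$ must be corrected so that it jumps across the steps. Define
\[
\sigma:=\int_\T v\dv\xi\dd x,\quad Y:=\nabla\Delta^{-1}(\sigma-v\dv\xi),\quad
\hat\xi:=\xi+\sigma e_1,\quad \hat J:=J+v\xi+\sigma\tilde He_1+Y .
\]

\begin{lem}\label{flux}
The pair $(\zeta,Z):=(u-\hat\xi,\,j-\hat J)$ is admissible, and
\[
\sigma^2+\|\hat J-J\|^2+\sum_\pm\int_\Gamma|\hat J_\pm-J\cdot n|^2\dd m\le C(\cR+\e^2).
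\]
\end{lem}

\begin{proof}
We have $\dv J=F+\xi\cdot\nabla h$, and
\[
\dv(v\xi)=\xi\cdot DH-\xi\cdot\nabla h+v\dv\xi,\qquad \dv(\tilde He_1)=e_1\cdot DH-1 .
\]
Hence $\dv\hat J=F+\hat\xi\cdot DH$, so that $\dv Z=\zeta\cdot DH$. Since $v$ is bounded,
elliptic regularity shows that $Y$ is continuous and $\|Y\|_{L^\infty}\le C$. Also
$|\sigma|+\|Y\|_{W^{1,2}}\le C\|v\|$. The estimate now follows from \eqref{coer2}, Lemma
\ref{traces}, and $\int_\Gamma|\nu-n|^2\dd m=2\cT$.
\end{proof}

\subsection{The a priori estimate}\label{secapriori}
Let $\lambda:=qJ\cdot n$, so that the constitutive law in \eqref{pde} reads
\begin{equation}\label{law}
-\nabla\mu=J+\lambda\nabla h .
\end{equation}
Let $\varrho:=(r_--r_+)/(2q)$ if $q>0$, and $\varrho:=0$ otherwise. The corrected
modulated energy is
\[
\cA(H|h):=\mathcal H(H|h)+\frac12\int_\T\lambda\,(v+\e\varrho)^2\dd x .
\]

\begin{lem}\label{apriori}
At the time $t_0$,
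\[
\frac{\dd}{\dd t}\cA(H|h)+\frac12Q(Z,Z)+\frac\tau2\|u\|_{W^{3,2}}^2\le C(\cR+\e_*^2+\tau).
\]
\end{lem}

\begin{proof}
Let $H^\flat(t):=H(t_0)\circ\Psi_{t_0}\circ\Psi_t^{-1}$. This train agrees with $H$ at
time $t_0$ and is transported by the continuum velocity $\xi$. We differentiate
$\cA(H^\flat|h)$ and $\cA(H|h)-\cA(H^\flat|h)$ separately.

\medskip
\emph{(1) Joint transport.} For $H^\flat$, the functions $U$ and $V$ in the proof of
Lemma \ref{coercive} do not depend on time. So in \eqref{lagr} only the weights do. The
time derivative of the first integrand is $O(|\nu'-e_1|^2)$, and that of $k_p\det D\Psi$
is $O(|w|^{-p})$. Since $B_\e\ge0$, we get $|\dot\cT|\le C\cT$ and
$|\dot\cB_p|\le C\cB_p$. In the same variables, the derivative of the correction term is
at most $C(\|v\|^2+\e^2)$. By \eqref{modulated} and \eqref{coer2},
\begin{equation}\label{transport}
\Big|\frac{\dd}{\dd t}\cA(H^\flat|h)\Big|\le C(\cR+\e^2).
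\end{equation}

\medskip
\emph{(2) Relative motion.} Near the steps, let $v^*:=H^\circ-h+\e\varrho$. For $t$ close
to $t_0$ we have $(H+H^\flat)/2=H^\circ$ wherever $H\ne H^\flat$. Hence
\[
\cA(H|h)-\cA(H^\flat|h)=E_\e(H)-E_\e(H^\flat)
-\int_\T(\mu_\e-\lambda v^*)(H-H^\flat)\dd x .
\]
The relative velocity is $u-\xi=\zeta+\sigma e_1$, and $E_\e'(H)e_1=0$ by translation
invariance. So the derivative of this expression at $t_0$ is $I_1+I_2$, where
\[
I_1:=E_\e'(H)\zeta+\int(\mu_\e-\lambda v^*)\,\zeta\cdot DH,\qquad
I_2:=\sigma\int(\mu_\e-\lambda v^*)\,e_1\cdot DH .
\]
The formula for $\mu$ gives $\int\mu\,\partial_1h\dd x=0$. Thus
\[
\Big|\int\mu_\e\,e_1\cdot DH\Big|
=\Big|\int_\T\big((\mu_\e-\mu)\partial_1h-v\,\partial_1\mu_\e\big)\dd x\Big|
\le C(\e_*+\|v\|).
\]
On $\Gamma$ we have $v^-\le v^*\le v^+$. Lemmas \ref{traces} and \ref{flux} therefore give
\begin{equation}\label{I2}
|I_2|\le C(\cR+\e_*^2).
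\end{equation}

\medskip
\emph{(3) The main cancellation.} By \eqref{weak} and $j=Z+\hat J$,
\begin{equation}\label{c1}
E_\e'(H)\zeta=-Q(Z,Z)-Q(\hat J,Z)-\tau(u,u-\hat\xi)_{W^{3,2}} .
\end{equation}
By $\dv Z=\zeta\cdot DH$ and \eqref{law},
\begin{equation}\label{c2}
\int\mu_\e\,\zeta\cdot DH
=\int_\T\big(J+\lambda\nabla h+\nabla(\mu-\mu_\e)\big)\cdot Z\dd x .
\end{equation}
Suppose $q>0$. On each terrace $\dv Z=0$ and $\nabla v=-\nabla h$, so Green's formula gives
\[
\int_\T(v\nabla\lambda-\lambda\nabla h)\cdot Z\dd x
=-\frac1\e\int_\Gamma\lambda\,(v^+Z_+-v^-Z_-)\dd m .
\]
By the choice of $\varrho$ we have $v^\pm=v^*\pm\e r_\pm/q$. Also
$Z_+-Z_-=\e\,\zeta\cdot\nu$. Hence
\begin{equation}\label{c3}
\int_\T\lambda\nabla h\cdot Z\dd x=\int_\T v\nabla\lambda\cdot Z\dd x
+\int\lambda v^*\zeta\cdot DH+\sum_\pm r_\pm\int_\Gamma(J\cdot n)Z_\pm\dd m .
\end{equation}
For $q=0$ this identity is trivial. When we combine \eqref{c1}, \eqref{c2} and \eqref{c3},
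the terms containing $v^*$ cancel, and
\begin{align*}
I_1={}&-Q(Z,Z)-\tau(u,u-\hat\xi)_{W^{3,2}}
+\int_\T\big(J-\hat J+v\nabla\lambda+\nabla(\mu-\mu_\e)\big)\cdot Z\dd x\\
&+\sum_\pm r_\pm\int_\Gamma(J\cdot n-\hat J_\pm)Z_\pm\dd m .
\end{align*}
We have $\|\hat\xi\|_{W^{3,2}}\le C$. So Young's inequality, \eqref{coer2}, and Lemmas
\ref{expansion} and \ref{flux} give
\[
I_1\le-\frac12Q(Z,Z)-\frac\tau2\|u\|_{W^{3,2}}^2+C(\cR+\e_*^2+\tau).
\]
Together with \eqref{transport} and \eqref{I2}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The functional $\cA$ need not be positive, because of the monopole term and the correction.
A multiple of $\|v\|_{-1}^2+\e^2$ compensates for both.

\begin{proof}(of Theorem \ref{main1})
Let $c_1:=\min\{\alpha,\beta\}$. For small $\e$, we use \eqref{modulated}, the second
inequality of \eqref{coer}, and then the first one, to obtain
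\[
\cA\ge\frac{c_1}2\cR-C(\|v\|^2+\e^2)\ge\frac{c_1}4\cR-C(\|v\|_{-1}^2+\e^2).
\]
So for a large fixed $L$, the functional $\mathcal K:=\cA+L(\|v\|_{-1}^2+\e^2)$ satisfies
\begin{equation}\label{equiv}
C^{-1}(\cR+\e^2)\le\mathcal K\le C(\cR+\e^2),
\end{equation}
where the upper bound follows from \eqref{coer2}. Since $\partial_tv=-\dv(j-J)$,
\[
\frac{\dd}{\dd t}\|v\|_{-1}^2\le2\|v\|_{-1}\big(\|Z\|+\|\hat J-J\|\big).
\]
By Lemmas \ref{flux} and \ref{apriori}, as long as $\cR\le1$ we have
\[
\frac{\dd\mathcal K}{\dd t}+\frac14Q(Z,Z)+\frac\tau2\|u\|_{W^{3,2}}^2
\le C(\mathcal K+\e_*^2+\tau).
\]
Gronwall's lemma and \eqref{equiv} bound $\cR$ and the time integrals of $Q(Z,Z)$ and
$\tau\|u\|^2_{W^{3,2}}$ by $C(\cR_0+\e_*^2+\tau)$. If $c_0$ is small, this is less than
$1/2$. The excess is continuous in time by dominated convergence, so the condition
$\cR\le1$ holds on all of $[0,T']$. Now \eqref{estimate} follows from \eqref{coer2} and
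Lemma \ref{flux}.

Finally, let $H^\theta:=\e\lfloor h(0)/\e+\theta\rfloor$. This is a step train by
\eqref{straight}, and its normal is $\nu=n$. The difference $\delta_zH^\theta$ is an
endpoint of an interval of affinity of $G_\e$ that contains $\delta_zh(0)$, so
$B_\e(\delta_zH^\theta,\delta_zh(0))=0$ a.e. Hence $\cR(H^\theta|h(0))=0$. The function
$\theta\mapsto\int_\T(H^\theta-h(0))\dd x$ is continuous and has mean zero on $[0,1]$, so
it vanishes at some $\theta$.
\end{proof}

\section{Existence of step flows and proof of Theorem \ref{main2}}\label{sec4}

In this section $\e$ is fixed, and auxiliary bounds may depend on it.

\subsection{Viscous steps and straight steps}
For $\tau>0$ the step flow is an ordinary differential equation on $\cD$. Controlling
diffeomorphisms through a Sobolev norm of their velocity is an idea from image matching
\cite{DGM}.

\begin{proof}(of Theorem \ref{main2}, statements (i) and (iii))

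\emph{(1) The velocity of a given train.} Let $H=H_*\circ X^{-1}$. Every admissible pair
can be written uniquely as
\begin{equation}\label{param}
\zeta=\zeta'+\Big(\int_\T\tilde H\dv\zeta'\dd x\Big)e_1,\qquad
Z=\tilde H\zeta+\nabla\Delta^{-1}(\zeta_1-\tilde H\dv\zeta)+Z^0,
\end{equation}
where $\int_\T\zeta'_1\dd x=0$, $\dv Z^0=0$ and $Q(Z^0,Z^0)<\infty$. Indeed, admissibility
forces $\int\zeta\cdot DH=0$, which determines the mean of $\zeta_1$, and the first two
terms of $Z$ have divergence $\zeta\cdot DH$. Conversely, \eqref{param} always defines an
admissible pair.

Write $Z^0\circ X=DX\,Z^*/\det DX$. This Piola transform preserves zero divergence and
fluxes across curves. Thus $(\zeta',Z^*)$ ranges over a Hilbert space that does not depend
on $X$. On this space, the form associated with $Q(Z,Z)+\tau\|\zeta\|^2_{W^{3,2}}$ is
bounded and coercive.

The form depends continuously on $X\in\cD$ in operator norm. To see this, pull back all
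integrals by $X$. The coefficients are continuous functions of $X$ and $DX$. We have
$W^{3,2}\subset C^{1,1/2}$, the function $\tilde H\in L^3$ depends continuously on $X$, and
$\nabla\Delta^{-1}$ maps $L^3$ into $C^{0,1/3}$. The functional $E_\e'(H)$ depends
continuously on $X$ by Lemma \ref{variation}.

The pair $(-Fe_1,-F\tilde He_1)$ satisfies the constraint $\dv j=F+u\cdot DH$. Adding an
admissible pair to it and applying the Lax--Milgram theorem, we obtain a unique solution
$(u[X],j[X])$ of this constraint and \eqref{weak}. It depends continuously on $X$.

\medskip
\emph{(2) Local existence.} Let $H_0=H_*\circ X_0^{-1}$. On each interval $[t_i,t_{i+1}]$
of a fine partition, move $X$ by the flow of the field $u[X_{t_i}]$. For a short time,
independent of the partition, these approximations stay in a neighborhood of $X_0$ on
which $u[\cdot]$ is bounded in $C^{1,1/2}$. So the maps $X_t\circ X_0^{-1}$ are bounded in
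$C^{1,1/2}$ and uniformly Lipschitz in time with values in $C^1$. By the Arzel\`a--Ascoli
theorem and the continuity of $u[\cdot]$, a subsequence converges to a solution of
$\partial_tX=u[X]\circ X$. This is a step flow.

\medskip
\emph{(3) Continuation.} Suppose that a maximal flow exists only on $[0,T^*)$, with
$T^*\le T$. By \eqref{estimate}, $\int_0^{T^*}\|u\|_{C^1}\dd t<\infty$. Hence $DX_t$ and its
inverse stay bounded, and $X_t$ converges in $C^1$ to an element of $\cD$ as $t\to T^*$. By
(2) the flow continues past $T^*$, a contradiction. This proves (i).

\medskip
\emph{(4) Straight steps.} In this case $c$ is a quadratic polynomial on each terrace,
determined by its boundary conditions. So \eqref{bcf} is a system of ordinary differential
equations for $x_1,\dots,x_N$, smooth as long as $x_k<x_{k+1}$. Its solution is a step flow
with $\tau=0$, and Theorem \ref{main1} gives $\cR\le1$. For $|z|\le\e/C$ we have
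$B_\e(\delta_zH,\delta_zh)=G_\e(\delta_zH)$. Hence $\cB_5$ would tend to infinity if two
steps approached each other. The positions are bounded by Lemma \ref{traces}, so the
solution exists on $[0,T]$. This proves (iii).
\end{proof}

\subsection{The vanishing viscosity limit}
In the limit $\tau\to0$, steps may pinch off or touch. As for the Mullins--Sekerka flow
\cite{HS}, we describe them by oriented varifolds.

\begin{proof}(of Theorem \ref{main2}, statement (ii))

\emph{(1) Compactness.} Let $(H^\tau,j^\tau,u^\tau)$ be the flows from (i). By
\eqref{estimate} and Lemma \ref{traces}, $\tilde H^\tau$ is bounded in
$L^\infty(0,T;BV\cap L^\infty)$, and $\partial_tH^\tau=F-\dv j^\tau$ is bounded in
$L^2(0,T;W^{-1,2})$. By the Aubin--Lions--Simon lemma \cite{Sim}, along a sequence we have
$H^\tau\to H$ in $C([0,T];L^3)$ and $j^\tau\rightharpoonup j$ in $L^2$. The limit takes
values in $\e\Z$, and the asserted estimate follows from \eqref{estimate} by lower
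semicontinuity.

\medskip
\emph{(2) Mass balance.} Regard $\mathrm dt\dd s$ on the step $\Gamma_k^\tau(t)$ as a measure
$\cV^\tau_k$ in the variables $(t,x,\nu)$, with $x\in\R\times(\R/\Z)$. These measures have
bounded masses and supports. Along a subsequence, $\cV_k^\tau\rightharpoonup\cV_k$. For each
sign with $r_\pm>0$, \eqref{estimate} also gives
$j^\tau_\pm\cV_k^\tau\rightharpoonup j_\pm\cV_k$ with $j_\pm\in L^2(\cV_k)$. Let
$\chi_k:=\mathbf 1_{\{H\ge k\e\}}$, $H_k^+:=k\e$ and $H_k^-:=(k-1)\e$. Then, for these signs,
\begin{equation}\label{var1}
\begin{gathered}
\partial_tH+\dv j=F,\qquad D\chi_k=\nu\,\cV_k,\\
\partial_t[H-H_k^\pm]_++\dv(\chi_kj)=F\chi_k+j_\pm\cV_k
\end{gathered}
\end{equation}
in distributions, where the variable $\nu$ is integrated out. Indeed, these identities hold
for $\tau>0$, and they pass to the limit because $\chi_k^\tau$ converges strongly.

\medskip
\emph{(3) Force balance.} Write $K_\e=K^0+K^1$, where $K^0$ is a smooth cutoff of $K_\e$ to
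the unit ball, equal to $K_\e$ near the origin. The contribution of $K^1$ to $E'_\e(H)\zeta$
is as in Lemma \ref{variation}. The corresponding function $f$ converges uniformly, since
$K^1$ is bounded and integrable. By a change of variables, the contribution of $K^0$ is
\[
\iint G_\e(\delta_zH)K^0_\zeta\dd x\dd z,\qquad
K^0_\zeta:=\nabla K^0(z)\cdot\delta_z\zeta+K^0(z)\big(\dv\zeta(x)+\dv\zeta(x+z)\big).
\]
We use these expressions to define $E_\e'$ for the limit, and we read $\mathrm dm\dd t$ as
$\e\sum_{k=1}^N\mathrm d\cV_k$ in $Q$ and $E'_\e$.

In polar coordinates $z=|z|\theta$, the function $|z|^5K^0_\zeta$ is continuous up to
$|z|=0$, where it equals $\alpha\e(2\dv\zeta-5\theta\cdot D\zeta\,\theta)$. The measures
$\alpha\e\,G_\e(\delta_zH^\tau)|z|^{-5}\dd z\dd x\dd t$ on $\{|z|\le1\}$ are bounded because
$\cR\le1$. Along a subsequence, they converge to the same expression for $H$ plus a measure
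$\mathcal W\ge0$ carried by $\{|z|=0\}$.

Now take $\zeta'$ and $Z^0$ as in \eqref{param} and smooth in $(t,x)$, and test \eqref{weak}
with the resulting pairs. The mean value and the term with $\nabla\Delta^{-1}$ in
\eqref{param} converge uniformly. The time integral of the viscous term is $O(\sqrt\tau)$ by
\eqref{estimate}. Therefore, for all such pairs $(\zeta,Z)$ built from $H$,
\begin{equation}\label{var2}
\int_0^T\big[Q(j,Z)+E_\e'(H)\zeta\big]\dd t
+\int\big(2\dv\zeta-5\theta\cdot D\zeta\,\theta\big)\dd\mathcal W=0 .
\end{equation}
This is \eqref{weak} with $\tau=0$, in which $\mathcal W$ records any dipole energy that
concentrates where steps touch. The proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKW} H.~Al Hajj Shehadeh, R.~V. Kohn and J.~Weare, The evolution of a crystal
surface: analysis of a one-dimensional step train connecting two facets in the ADL regime,
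\emph{Phys. D} 240 (2011).
\bibitem{AGMP} C.~Antonucci, M.~Gobbino, M.~Migliorini and N.~Picenni, Optimal constants for
a nonlocal approximation of Sobolev norms and total variation, \emph{Anal. PDE} 13 (2020).
\bibitem{BCF} W.~K. Burton, N.~Cabrera and F.~C. Frank, The growth of crystals and the
equilibrium structure of their surfaces, \emph{Philos. Trans. Roy. Soc. London A} 243 (1951).
\bibitem{DFL} G.~Dal Maso, I.~Fonseca and G.~Leoni, Analytical validation of a continuum model
for epitaxial growth with elasticity on vicinal surfaces, \emph{Arch. Ration. Mech. Anal.}
212 (2014).
\bibitem{DGM} P.~Dupuis, U.~Grenander and M.~I. Miller, Variational problems on flows of
diffeomorphisms for image matching, \emph{Quart. Appl. Math.} 56 (1998).
\bibitem{EY} W.~E and N.~K. Yip, Continuum theory of epitaxial crystal growth. I,
\emph{J. Stat. Phys.} 104 (2001).
\bibitem{FLX} G.~Fan, T.~Luo and Y.~Xiang, Existence, uniqueness, and energy scaling of 2+1
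dimensional continuum model for stepped epitaxial surfaces with elastic effects,
arXiv:2103.09157.
\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux and T.~M. Simon, A weak-strong uniqueness
principle for the Mullins--Sekerka equation, arXiv:2404.02682.
\bibitem{FLL} I.~Fonseca, G.~Leoni and X.~Y. Lu, Regularity in time for weak solutions of a
continuum model for epitaxial growth with elasticity on vicinal surfaces,
\emph{Comm. Partial Differential Equations} 40 (2015).
\bibitem{GLL} Y.~Gao, J.-G. Liu and J.~Lu, Continuum limit of a mesoscopic model with
elasticity of step motion on vicinal surfaces, \emph{J. Nonlinear Sci.} 27 (2017).
\bibitem{GLW} Y.~Gao, X.~Y. Lu and C.~Wang, Regularity and monotonicity for solutions to a
continuum model of epitaxial growth with nonlocal elastic effects, arXiv:2004.03110.
\bibitem{HS} S.~Hensel and K.~Stinson, Weak solutions of Mullins--Sekerka flow as a Hilbert
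space gradient flow, arXiv:2206.08246.
\bibitem{HM} B.~Houchmandzadeh and C.~Misbah, Elastic interaction between modulated steps on
a vicinal surface, \emph{J. Phys. I France} 5 (1995).
\bibitem{IK} N.~Israeli and D.~Kandel, Profile of a decaying crystalline cone,
\emph{Phys. Rev. B} 60 (1999).
\bibitem{Lov} L.~Lov\'asz, Submodular functions and convexity, in \emph{Mathematical
Programming: The State of the Art}, Springer, 1983.
\bibitem{Lun} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic
Problems}, Birkh\"auser, 1995.
\bibitem{MFAS} D.~Margetis, P.-W. Fok, M.~J. Aziz and H.~A. Stone, Continuum theory of
nanostructure decay via a microscale condition, \emph{Phys. Rev. Lett.} 97 (2006).
\bibitem{MK} D.~Margetis and R.~V. Kohn, Continuum relaxation of interacting steps on crystal
surfaces in 2+1 dimensions, \emph{Multiscale Model. Simul.} 5 (2006).
\bibitem{Ser} S.~Serfaty, Mean field limit for Coulomb-type flows, \emph{Duke Math. J.} 169
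(2020).
\bibitem{Sim} J.~Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.}
146 (1987).
\bibitem{TPZL} J.~Tersoff, Y.~H. Phang, Z.~Zhang and M.~G. Lagally, Step-bunching instability
of vicinal surfaces under stress, \emph{Phys. Rev. Lett.} 75 (1995).
\bibitem{X} Y.~Xiang, Derivation of a continuum model for epitaxial growth with elasticity on
vicinal surface, \emph{SIAM J. Appl. Math.} 63 (2002).
\bibitem{XX} H.~Xu and Y.~Xiang, Derivation of a continuum model for the long-range elastic
interaction on stepped epitaxial surfaces in 2+1 dimensions, \emph{SIAM J. Appl. Math.} 69
(2009).
\bibitem{Xu} X.~Xu, Mathematical validation of a continuum model for relaxation of interacting
steps in crystal surfaces in 2 space dimensions, arXiv:1910.11153.
\end{thebibliography}

\end{document}
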